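\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bK}{{\mathbf{K}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bP}{{\mathbf{P}}}
\newcommand{\bQ}{{\mathbf{Q}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\bU}{{\mathbf{U}}}
\newcommand{\bX}{{\mathbf{X}}}
\newcommand{\tr}{{\operatorname{tr}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\PGL}{{\operatorname{PGL}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\SO}{{\operatorname{SO}}}
\newcommand{\cl}[1]{\overline{{#1}^{\bG}}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\let\eps=\epsilon

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

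\title[Root Lengths and Products of Classes]
{Root Lengths and Products of Conjugacy Classes in Simple Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guralnick, Malle and Tiep showed that the product of two non-central conjugacy
classes of a simple algebraic group is never a conjugacy class, and they listed
the pairs for which it is a finite union of classes. We give a short proof of
this theorem, valid in every characteristic. It needs no classification of
unipotent classes or of their closures, no character theory and no computer.
The main tools are degeneration under a maximal torus and one commutator
formula in rank~$2$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}   \label{sec:intro}

A conjecture of Arad and Herzog \cite[p.~3]{AH} predicts that two nontrivial
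conjugacy classes of a finite non-abelian simple group never multiply to a
single class. Guralnick, Malle and Tiep \cite[Thms.~1.1 and~5.11]{GMT}
established a strong analogue for algebraic groups. As in their statement,
type $B_n$ in characteristic~$2$ is identified with type $C_n$ through the
bijective isogeny between the two.

\begin{thm}[Guralnick--Malle--Tiep]   \label{thm:main}
 Let $A$ and $B$ be non-central conjugacy classes of a simple algebraic group
 $\bG$ over an algebraically closed field $k$ of characteristic $p\ge0$.
 Then $AB$ is not a conjugacy class. Moreover, the semisimple parts of the
 elements of $AB$ lie in infinitely many classes unless, up to isogeny and
 the order of $A$ and $B$, we are in one of the following cases:
 \begin{enumerate}[\rm(1)]
  \item $\bG=G_2$ and $A$ is the class of long root elements. The elements of
   $B$ have order~$3$; they are short root elements if $p=3$, and have
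   centralizer $\SL_3$ if $p\ne3$.
  \item $\bG=F_4$ and $A$ is the class of long root elements. The elements of
   $B$ are involutions; they are short root elements if $p=2$, and have
   centralizer of type $B_4$ if $p\ne2$.
  \item $\bG=\Sp_{2n}=\Sp(V)$ with $n\ge2$, and $\pm A$ is the class of long
   root elements. The elements $b\in B$ are involutions with $(bv,v)=0$ for
   all $v\in V$ (this is automatic if $p\ne2$).
  \item $\bG=\SO_{2n+1}=\SO(V)$ with $n\ge2$ and $p\ne2$. The elements
   $a\in A$ satisfy $(a-1)^2=0$, and $B$ is the class of negatives of
   reflections.
 \end{enumerate}
\end{thm}

In particular, outside these cases $AB$ is a union of infinitely many classes.
Since $\bG=C_\bG(a)C_\bG(b)$ would give $a^\bG b^\bG=(ab)^\bG$, the theorem
also contains Szep's conjecture for algebraic groups \cite[Cor.~1.2]{GMT}.

The proof in \cite{GMT} obtains the list from several lemmas on closures of
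unipotent classes, quoting Spaltenstein \cite{Spa} for $G_2$ and for $F_4$ in
characteristic~$2$. It then examines seven families of exceptions one at a time
to see that none gives a single class. Two of the families are treated through
the finite groups $G_2(q)$ and $F_4(q)$, by means of {\sf Chevie}, Lusztig
series and a transfer to characteristic~$0$. (That analysis also counts or
bounds the double cosets of centralizers, which we do not attempt.) The later
extension to disconnected groups by Guralnick and Malle \cite{GM15} takes the
connected case as known.

The aim of this note is to prove Theorem~\ref{thm:main} from the basic
structure theory alone. We write an element as a product of root elements and
consider the cone spanned by the roots which occur. Each face of this cone gives
an element in the closure of the class. In an exceptional pair, one class can
only produce long roots in this way and the other only short roots. Elimination
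of coordinates and two trace identities then yield the list. Finally, a single
computation shows in all cases that $AB$ is not a class. If $r$ is the ratio of
the squared root lengths, it compares $(ab)^r$ for a commuting pair with a
product of $r$ conjugates of a long root element.

Several ingredients come from earlier work. The reduction to $\SL_2$ in
Lemma~\ref{lem:rank1}, which settles the case of one root length, is that of
\cite[\S5]{GMT}. So is the use of the elements of a torus killed by all long
roots. Powers of $ab$ are used to separate classes in several of the examples in
\cite[\S6]{GMT}. That the closure of a nontrivial unipotent class contains root
elements is \cite[Cor.~3.3]{GM12}, and Simion \cite{Si} studies products of
classes through the simple roots occurring in their elements. Parkinson and
Van Maldeghem \cite{PV} characterize root elations and certain homologies of
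exceptional buildings by their opposition diagrams; their results are close in
spirit to Propositions~\ref{prop:long} and~\ref{prop:short}. Nothing from
these papers is assumed below.

\medskip
Section~\ref{sec:deg} sets up the degenerations and disposes of groups with
one root length. Section~\ref{sec:two} describes the elements which see only
one of two root lengths, and Section~\ref{sec:proof} completes the proof of
Theorem~\ref{thm:main}. In Section~\ref{sec:exc}, which is not needed for the
theorem, we check that every case on the list is a true exception.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Degenerations and Groups of Rank One}   \label{sec:deg}

We use standard facts on reductive groups as in \cite{MT}, and Chevalley's
commutator formula \cite[Thm.~5.2.2]{Ca}. Fix a Borel subgroup $\bT\bU$ of
$\bG$, with maximal torus $\bT$ and unipotent radical $\bU$. Let
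$\Phi\supset\Phi^+$ be the roots and the positive roots, and $W$ the Weyl group.
For $\al\in\Phi$ let $\bU_\al=\{x_\al(c)\mid c\in k\}$ be the root subgroup, and
put $\bL_\al:=\langle\bT,\bU_{\pm\al}\rangle$. The center of $\bL_\al$ is
$\ker\al\le\bT$, with quotient $\PGL_2$. Root elements are understood to be
nontrivial; those belonging to roots of a given length form one class.

Call a pair $(a,b)$ of non-central elements \emph{exceptional} if the
semisimple parts of the elements of $a^\bG b^\bG$ lie in finitely many classes.
This property is unaffected by isogenies and by multiplying $a$ or $b$ by
central elements. The same holds for the property that $a^\bG b^\bG$ is a single
class. Indeed, the preimage of a class under an isogeny is a finite union of
classes of equal dimension, each closed in that preimage, while a product of two
classes is irreducible. So if $\Phi$ has two root lengths, we may and do assume
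that $\bG$ is $G_2$, $F_4$, $\Sp_{2n}$, or $\SO_{2n+1}$ with $p\ne2$.

We say that $x\in\bG$ \emph{involves} the root $\al$ if $\cl{x}$ contains a
non-central element of $\bL_\al$. As $W$ is transitive on the roots of each
length, this depends only on the length of $\al$. Note that $x$ involves every
root involved by an element of $\cl{x}$.

Let $S$ be a set of roots lying in an open half-space. The convex cone spanned
by $S$ is pointed and polyhedral. We call $\ga\in S$ \emph{extreme} if it spans
a one-dimensional face of this cone. If $S\ne\emptyset$, then extreme roots
exist.

\begin{lem}   \label{lem:face}
 With $S$ as above, let $y=s\prod_{\ga\in S}x_\ga(c_\ga)$, where $s\in\bT$, all
 $c_\ga\ne0$, and the factors are in any order.
 \begin{enumerate}[\rm(a)]
  \item For each face $F$ of the cone spanned by $S$, the element
   $y_F:=s\prod_{\ga\in S\cap F}x_\ga(c_\ga)$ lies in $\cl{y}$.
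  \item $y$ involves every extreme root of $S$, and every root $\al$ with
   $\al(s)\ne1$.
 \end{enumerate}
 In particular, every non-central element of $\bG$ involves some root.
\end{lem}

\begin{proof}
The cone is rational, so there is a cocharacter $\lambda$ of $\bT$ which is zero
on $S\cap F$ and positive on $S\setminus F$. Then
$\lambda(t)y\lambda(t)^{-1}$ tends to $y_F$ as $t\to0$, proving (a). For (b),
take $F$ to be a ray or $\{0\}$. The last claim follows because every element is
conjugate into $\bT\bU$.
\end{proof}

We refer to $S$ as the \emph{support} of the given expression for $y$.

\begin{lem}   \label{lem:rank1}
 If $a$ and $b$ involve a common root, then $(a,b)$ is not exceptional.
\end{lem}

\begin{proof}
Let $a'\in\cl{a}$ and $b'\in\cl{b}$ be non-central elements of $\bL:=\bL_\al$.
Lift their images in $\PGL_2$ to $\SL_2$. The lifts are not scalar, so for
suitable $\lambda,\mu\in k^\times$ and every $t\ne0$ they are conjugate,
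respectively, to
$$\begin{pmatrix}\lambda&1\\0&\lambda^{-1}\end{pmatrix}\quad\text{and}\quad
  \begin{pmatrix}\mu&0\\t&\mu^{-1}\end{pmatrix}.$$
The product of these matrices has trace $\lambda\mu+(\lambda\mu)^{-1}+t$. Hence
infinitely many elements of $\bT$ are conjugate to semisimple parts of elements
of $(a')^\bL(b')^\bL$. Embed $\bG$ in some $\GL_m$ with $\bT$ diagonal. Only
finitely many elements of $\bT$ have a given characteristic polynomial. So the
characteristic polynomial takes infinitely many values on
$(a')^\bL(b')^\bL\subseteq\overline{a^\bG b^\bG}$, and therefore also on
$a^\bG b^\bG$.
\end{proof}

When $\Phi$ has two root lengths, call an element \emph{purely long} if it
involves no short root, and \emph{purely short} if it involves no long root.
The two lemmas give:

\begin{cor}   \label{cor:pure}
 If $(a,b)$ is exceptional, then $\Phi$ has two root lengths and, after
 interchanging $a$ and $b$ if necessary, $a$ is purely long and $b$ is purely
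 short.
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Groups with Two Root Lengths}   \label{sec:two}

From now on $\Phi$ has two root lengths. Put $r=3$ if $\bG=G_2$, and $r=2$
otherwise.

\subsection{A formula in rank $2$}
A \emph{basic pair} consists of a long root $\al$ and a short root $\beta$ with
$\langle\al,\beta^\vee\rangle=-r$. Every root belongs to such a pair. The roots
in the plane of $\al$ and $\beta$ form a system of type $B_2$ or $G_2$ with base
$\{\al,\beta\}$. Put
$$\ga_i:=\al+i\beta\qquad(0\le i\le r).$$
Then $\ga_0$ and $\ga_r$ are long, and the other $\ga_i$ are short. Let
$\bQ_0:=\bU_{2\al+3\beta}$ if $r=3$, and $\bQ_0:=1$ if $r=2$. In the group
$\bQ:=\bU_{\ga_0}\cdots\bU_{\ga_r}\bQ_0$ the subgroup $\bQ_0$ is central, and
$\bQ/\bQ_0\cong k^{r+1}$. We write $y\equiv(c_0,\ldots,c_r)$ if
$y\in\prod_i x_{\ga_i}(c_i)\,\bQ_0$. With a suitable choice of signs in the
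maps $x_{\ga_i}$, the commutator formula then reads
\begin{equation}   \label{eq:comm}
 x_\beta(t)\,y\,x_\beta(-t)\equiv\bigl(c_0(t),\ldots,c_r(t)\bigr),\qquad
 c_i(t)=\sum_{j=0}^i\binom{i}{j}c_j\,t^{i-j}.
\end{equation}

\begin{lem}   \label{lem:rank2}
 Let $y\in\bQ$ with $y\equiv(c_0,\ldots,c_r)$. If $c_0c_r\ne0$ and $c_1=0$,
 then $y$ involves a short root.
\end{lem}

\begin{proof}
The polynomial $c_r(t)=c_0t^r+\cdots+c_r$ has a zero $t\in k$, and $t\ne0$.
Thus $c_1(t)=c_0t\ne0$. Conjugate $y$ by $x_\beta(t)$ as in \eqref{eq:comm}.
If $r=3$, we can also remove the factor in $\bQ_0$, since conjugation by
$x_{\ga_3}(d)$ multiplies the element by $x_{2\al+3\beta}(\pm c_0d)$. So $y$ is
conjugate to $\prod_{i<r}x_{\ga_i}(c_i(t))$. If $i$ is maximal with
$c_i(t)\ne0$, then $0<i<r$, so $\ga_i$ is a short extreme root of the support.
Now apply Lemma~\ref{lem:face}(b).
\end{proof}

\subsection{Purely long and purely short elements}

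\begin{prop}   \label{prop:long}
 Let $a\in\bG$ be non-central and purely long. Then $a=zu$ with $z$ central and
 $u$ unipotent. If $\bG$ is $\Sp_{2n}$, $F_4$ or $G_2$, then $u$ is a long root
 element.
\end{prop}

\begin{proof}
We may assume that $a=zu$ with $z\in\bT$ and $u\in\bU$. By
Lemma~\ref{lem:face}(b) all short roots kill $z$. They generate $\ZZ\Phi$ (note
that $\al=\ga_1-\beta$ for a basic pair), so $z$ is central. Thus $u\ne1$ is
purely long. Now let $\bG$ be $\Sp_{2n}$, $F_4$ or $G_2$.

\smallskip
1) \emph{We may assume that the support of $u$ contains a simple root $\al$.}
Otherwise $u^\bG\cap\bU$ lies in the unipotent radical of each parabolic
subgroup $\bL_\al\bU$ with $\al$ simple, and so is stable under conjugation by
each of them. These subgroups generate $\bG$, whence $u^\bG\subseteq\bU$, which
is absurd. A simple root in the support is extreme, so $\al$ is long.

\smallskip
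2) \emph{We may assume moreover that $(\ga,\al)\le0$ for all $\ga\ne\al$ in the
support.} Let $f$ be the linear form with value $1$ at $\al$ and $2$ at the
other simple roots. Write $u=\prod_{\ga\in\Phi^+}x_\ga(c_\ga)$ in order of
increasing $f$. Suppose that $\ga\in\Phi^+\setminus\{\al\}$ has $(\ga,\al)>0$.
Then $\delta:=\ga-\al$ is a positive root. As $\al$ is long, $\delta-\al$ is not
a root, so the structure constant $N_{\al,\delta}$ is $\pm1$. Modulo the normal
subgroup $\prod_{f(\eta)>f(\ga)}\bU_\eta$ of $\bU$, conjugation by
$x_\delta(t)$ therefore just multiplies $u$ by the central element
$x_\ga(\pm c_\al t)$. So we can make $c_\ga=0$ without changing any other
$c_\eta$ with $f(\eta)\le f(\ga)$. Doing this for each such $\ga$ in turn proves
the claim.

\smallskip
3) Suppose that the support is not $\{\al\}$. Then the ray through $\al$ lies in
a two-dimensional face $F$ of the cone of the support. Let $\ga$ be the other
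extreme root in $F$. It is long, so by 2) it makes an angle of $90^\circ$ or
$120^\circ$ with $\al$. The element $u_F$ of Lemma~\ref{lem:face}(a) is purely
long.

If the angle is $90^\circ$, or if $\bG=G_2$ (where it must be $120^\circ$), then
inspection of the root system shows that $\beta:=(\ga-\al)/r$ is a short root.
So $(\al,\beta)$ is a basic pair with $\ga=\ga_r$, and $u_F\in\bQ$. Its
coordinates at $\ga_0$ and $\ga_r$ are nonzero. Its coordinate at $\ga_1$
vanishes by 2), since $(\ga_1,\al)>0$. This contradicts Lemma~\ref{lem:rank2}.

Only $\bG=F_4$ with angle $120^\circ$ remains. Here $\al+\ga$ is not in the
support, by 2), so $u_F=x_\al(c)x_\ga(d)$ with $cd\ne0$. The long roots are the
$\pm\eps_i\pm\eps_j$, and after a signed permutation of the coordinates we have
$\al=\eps_1-\eps_2$ and $\ga=\eps_2-\eps_3$. Conjugating $u_F$ by
$x_{\eps_4-\eps_2}(1)$ gives $x_\al(c)x_\ga(d)x_{\ga'}(\pm d)$, where
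$\ga'=\eps_4-\eps_3$. These three roots are linearly independent, so $\al$ and
$\ga'$ span a face. Hence $x_\al(c)x_{\ga'}(\pm d)$ is purely long. But $\al$
and $\ga'$ are orthogonal, and Lemma~\ref{lem:rank2} gives a contradiction as
before. Thus $u\in\bU_\al$.
\end{proof}

\begin{prop}   \label{prop:short}
 Let $b\in\bG$ be non-central and purely short.
 \begin{enumerate}[\rm(a)]
  \item If $p\ne r$, then $b$ is conjugate to an element of $\bT$ killed by all
   long roots.
  \item If $p=r$, then $b$ is unipotent. If moreover $\bG$ is $F_4$ or $G_2$,
   then $b$ is a short root element.
 \end{enumerate}
\end{prop}

\begin{proof}
We may assume that $b$ has Jordan decomposition $su$ with $s\in\bT$ and
$u\in\bU$. All long roots kill $s$, by Lemma~\ref{lem:face}(b). As $u$ commutes
with $s$, so do all roots in the support of $u$.

(a) Suppose that $u\ne1$, and let $\beta$ be an extreme root of its support.
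Then $\beta$ is short and $sx_\beta(c)\in\cl{b}$ for some $c\ne0$. Complete
$\beta$ to a basic pair $(\al,\beta)$. Both roots kill $s$, so
$x_{\ga_{r-1}}(1)$ commutes with $s$ and conjugates $sx_\beta(c)$ to
$sx_\beta(c)x_{\ga_r}(\pm rc)$. Since $rc\ne0$, the long root $\ga_r$ is extreme
in the support of this element, a contradiction.

(b) For every basic pair, $r\beta=\ga_r-\ga_0$ kills $s$. As $p=r$, so does
$\beta$. Hence $s\in Z(\bG)=1$. For $(\bG,p)=(F_4,2)$ or $(G_2,3)$, there is a
bijective endomorphism $\sigma$ of the algebraic group $\bG$ which stabilizes
$\bT$ and interchanges the long and the short root subgroups, preserving
opposition \cite[\S\S12.3, 12.4]{Ca}. Then $\sigma^{-1}(b)$ is purely long, so
is a long root element by Proposition~\ref{prop:long}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main}}   \label{sec:proof}

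Let $a\in A$ and $b\in B$. There is nothing to prove unless $(a,b)$ is
exceptional. So by Corollary~\ref{cor:pure} we may assume that $a$ is purely
long and $b$ is purely short. By Proposition~\ref{prop:long} we may also assume
that $a$ is unipotent, after changing its sign if $\bG=\Sp_{2n}$. It is a long
root element unless $\bG=\SO_{2n+1}$.

\subsection{The list}
Let $\Lambda$ be the lattice generated by the long roots.

\smallskip\noindent
Case 1. $\bG=G_2$ or $F_4$.

If $p=r$, Proposition~\ref{prop:short}(b) gives (1) or (2). Otherwise we may
take $b\in\bT$ and view it as a nontrivial character of $\ZZ\Phi/\Lambda$. Its
centralizer is connected, since $\bG$ is simply connected. For $G_2$ the group
$\ZZ\Phi/\Lambda$ has order~$3$ and no short root lies in $\Lambda$. So $b$ has
order~$3$, and its centralizer is of type $A_2$ with $b$ in the center, hence is
$\SL_3$. For $F_4$ the group $\ZZ\Phi/\Lambda$ is a Klein four group, and $W$
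permutes its nonzero elements transitively. Each of them contains eight short
roots, and one contains the $\pm\eps_i$. So $b$ is an involution with centralizer
of type $B_4$.

\smallskip\noindent
Case 2. $\bG=\Sp(V)$.

The class $A$ consists of the transvections $a_v\colon w\mapsto w+(w,v)v$ with
$v\ne0$, and
$$\tr(a_vb)=\tr(b)+(bv,v).$$
This takes finitely many values, so scaling $v$ shows that $(bv,v)=0$ for all
$v$. Polarizing, we get $(bv,w)=(v,bw)=(b^{-1}v,w)$. Thus $b^2=1$, and (3)
holds.

\smallskip\noindent
Case 3. $\bG=\SO(V)$.

By Proposition~\ref{prop:short}(a) we may take $b\in\bT$, killed by all
$\eps_i\pm\eps_j$. As $b\ne1$, this forces $\eps_i(b)=-1$ for all $i$. So $B$
consists of the maps $b_v\colon w\mapsto-w+2(w,v)v$ with $(v,v)=1$, and
$$\tr(b_va)=-\tr(a)+2(av,v).$$
This takes finitely many values on the irreducible quadric $(v,v)=1$, so it is
constant there. By scaling and density there is $c\in k$ with $(av,v)=c(v,v)$
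for all $v$, that is, $a+a^{-1}=2c$. As $a$ is unipotent, $c=1$ and
$(a-1)^2=0$. Thus (4) holds.

\subsection{$AB$ is not a conjugacy class}
In all four cases $b^r=1$. If $p=r$, then also $a^r=1$. If $p\ne r$, then $a^r$
is purely long. Indeed, in cases (1)--(3) it is conjugate to $a$. In case (4)
the equation $(x-1)^2=0$ holds on the closure of the class of $a^2$, and it
fails for short root elements.

We can choose $a$ and $b$ to commute. In cases (1)--(3), take $a\in\bU_\theta$
for the highest root $\theta$, and take $b$ in $\bU$ or in $\ker\theta\le\bT$,
by Proposition~\ref{prop:short}. In case (4) the fixed space of $a$ has
dimension greater than $n$, so it contains some $v$ with $(v,v)=1$; take
$b=b_v$.

Now suppose that $AB=(ab)^\bG$. Since $(ab)^r=a^r$, passing to closures gives
\begin{equation}   \label{eq:power}
 (a'b')^r\in\cl{(a^r)}\qquad\text{for all }a'\in\overline A,\
 b'\in\overline B.
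\end{equation}
Fix a basic pair $(\al,\beta)$. By \eqref{eq:comm},
$$y_t:=x_\beta(t)\,x_\al(1)\,x_\beta(-t)\equiv(1,t,\ldots,t^r)\qquad(t\in k).$$
The unipotent element $a$ involves $\al$, so $\overline A$ contains the long
root elements. In particular, $y_1\in\overline A$. We choose $b'\in\overline B$
and a set $\Omega\subset k$ of size $r$ as follows.
\begin{itemize}
 \item If $p\ne r$, there is $b'\in B\cap\bT$ with $\al(b')=1$ and
  $\zeta:=\beta(b')\ne1$. Then $b'y_t(b')^{-1}=y_{\zeta t}$. Let
  $\Omega=\langle\zeta\rangle$ be the group of $r$th roots of unity.
 \item If $p=r$, the unipotent element $b$ involves $\beta$, so
  $b':=x_\beta(1)\in\overline B$. Then $b'y_t(b')^{-1}=y_{t+1}$. Let
  $\Omega=\FF_p$.
\end{itemize}
In both cases $(b')^r=1$, and therefore
$$y:=(y_1b')^r=\prod_{j=0}^{r-1}(b')^jy_1(b')^{-j}
  \equiv\sum_{t\in\Omega}(1,t,\ldots,t^r).$$
If $p\ne r$, this is $(r,0,\ldots,0,r)$, so $y$ involves a short root by
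Lemma~\ref{lem:rank2}, whereas $a^r$ is purely long. If $p=r$, the coordinate of
$y$ at $\ga_{r-1}$ is $\sum_{t\in\FF_p}t^{p-1}=-1$, so $y\ne1$, whereas $a^r=1$.
Either way \eqref{eq:power} fails, and Theorem~\ref{thm:main} is proved. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Exceptional Pairs}   \label{sec:exc}

It is shown in \cite[\S6]{GMT} that the list cannot be shortened. We add a
direct argument. It uses two further results: a connected reductive group has
finitely many unipotent classes \cite{Lu}, and the normalizer in $\bG$ of a
nontrivial closed connected unipotent subgroup lies in a proper parabolic
subgroup \cite{BT}.

\begin{prop}   \label{prop:converse}
 In each of the cases {\rm(1)--(4)} of Theorem~\ref{thm:main}, $AB$ is a finite
 union of conjugacy classes.
\end{prop}

\begin{proof}
We may assume that $A$ is unipotent. By \cite{Lu}, applied to centralizers of
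semisimple elements of order dividing $r$, it suffices to show that $(ab)^r$ is
unipotent for all $a\in A$ and $b\in B$.

In case (3), $(a_vb)^2=a_va_{bv}$ is a product of commuting transvections. In
case (4), let $b=b_v$ and $w=(a-1)v$. Then $aw=w$, and $(w,v)=0$ because
$a+a^{-1}=2$. So $a$ and $b$ stabilize the chain
$0\le\langle w\rangle\le\langle v,w\rangle\le V$, and $b$ acts as $\pm1$ on each
factor.

Now let $\bG=F_4$ or $G_2$, and let $\bX$ be a long root subgroup containing
$a$. Recall that $N_\bG(\bX)$ is parabolic, and that any two parabolic subgroups
share a maximal torus. If $p=r$, the root subgroup of the highest short root is
central in $\bU$, so short root subgroups have parabolic normalizers too. Thus
$a$ and $b$ lie in root subgroups for one torus. The two roots have different
lengths, so they are not opposite, and $\langle a,b\rangle$ is unipotent.

So let $p\ne r$. Every conjugate of $b$ in $\bT$ is killed by all long roots.
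Hence $b$ centralizes any long root subgroup which it normalizes.

For $F_4$, the groups $\bX$ and $\bX^b$ are root subgroups for one torus. Suppose
that they are opposite. Then $b$ induces a semisimple automorphism of the group
$\bK=\langle\bX,\bX^b\rangle$ of type $A_1$. So $b$ normalizes two opposite root
subgroups of $\bK$, and therefore centralizes $\bK$, although $\bX^b\ne\bX$.
Thus $\langle\bX,\bX^b\rangle$ is unipotent, and it contains $(ab)^2=aa^b$.

For $G_2$, both $C_\bG(a)$ and $C_\bG(b)$ have dimension $8$, while
$\dim\bG=14$. So $a$ and $b$ centralize a nontrivial torus or a nontrivial closed
connected unipotent subgroup. Hence they lie in a maximal parabolic subgroup
$\bP$, with Levi factor conjugate to some $\bL_\ga$. If $\ga$ is long, then $b$
is central modulo $R_u(\bP)$. If $\ga$ is short, then $\bX\le R_u(\bP)$, as one
sees using a maximal torus of $\bP\cap N_\bG(\bX)$. In both cases $a$ and $b$
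commute modulo $R_u(\bP)$, so $(ab)^3$ is unipotent.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
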